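\documentclass{article}
\usepackage{amssymb,amsmath,amscd,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\cp}{\mathbb{CP}^\infty}
\newcommand{\s}{\mathscr{S}}
\newcommand{\scrb}{\mathscr{B}}
\newcommand{\soc}{\mathscr{S}^{\mathrm{oc}}}
\newcommand{\ct}{\mathscr{T}}
\newcommand{\cw}{\mathscr{W}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\diff}{\operatorname{Diff}}
\newcommand{\free}{\partial_{\mathrm f}}
\DeclareMathOperator*{\hocolim}{hocolim}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{A splitting of the category of open and closed strings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a simpler proof of the theorem of Baas, Cohen and Ram\'{\i}rez on the
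geometric realization of the category of open and closed strings. We show that
the spectrum of this category is the mapping cone of a map from a spectrum of
windows to the spectrum of Tillmann's category of closed strings. The map is
null because a window can be filled with a disc. This argument treats all sets
of $D$-branes at once, and uses neither homological stability nor homology
fibrations. Harer's theorem enters only afterwards, to express the answer in
terms of mapping class groups.
\end{abstract}

\section*{Introduction}

A conformal field theory, in Segal's formulation \cite{segalcft}, is a
representation of a category whose objects are closed $1$-manifolds and whose
morphisms are surfaces. Tillmann \cite{tillmann} modeled this category by a
symmetric monoidal $2$-category $\s$ of circles, cobordisms and mapping
classes. She proved that the loop space of its geometric realization $|\s|$ has
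the homology of $\bz\times B\Gamma_\infty$, where $\Gamma_\infty$ is the stable
mapping class group. By the work of Madsen--Tillmann \cite{mt} and
Madsen--Weiss \cite{mw}, this loop space is $\Omega^\infty\cp_{-1}$. Here
$\cp_{-1}$ is the Thom spectrum of the negative of the tautological line bundle.

Baas, Cohen and Ram\'{\i}rez \cite{bcr} extended these results to open strings.
The objects of their category $\soc_\scrb$ are made of intervals as well as
circles. Part of the boundary of a cobordism is now \emph{free}, and each
component of this part is labeled by an element of a finite set $\scrb$ of
$D$-branes. The circles in the free boundary are called \emph{windows}. The aim
of this paper is to reprove their main theorem by a more direct route.

The statement needs some notation. Let $F_{g,n}$ be a connected oriented surface
of genus $g$ with $n\ge1$ boundary circles, and let $\bm$ be a finite set of
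interior points, $m_b$ of which are labeled by $b\in\scrb$. Write
$\diff(F_{g,n},\bm,\partial)$ for the group of diffeomorphisms that are the
identity near the boundary and permute $\bm$ preserving labels, and
$\Gamma^{\bm}_{g,n}$ for its group of components. We omit $\bm$ when it is
empty. Let $B\Gamma^\scrb_{\infty,n}$ be the colimit of the spaces
$B\Gamma^{\bm}_{g,n}$ as $g$ and all the $m_b$ tend to infinity. Finally, put
$Q=\Omega^\infty\Sigma^\infty$.

\begin{theorem}[Baas--Cohen--Ram\'{\i}rez]\label{main}
\leavevmode
\begin{enumerate}
\item Disjoint union makes $\soc_\scrb$ a symmetric monoidal $2$-category, and
$|\soc_\scrb|$ an infinite loop space.
\item For every $n\ge1$ there is a homology equivalence
\[
\bz\times\bz^{|\scrb|}\times B\Gamma^\scrb_{\infty,n}\longrightarrow
\Omega|\soc_\scrb|.
\]
\item There is an equivalence of infinite loop spaces
\[
\Omega|\soc_\scrb|\simeq\Omega^\infty\cp_{-1}\times\prod_{b\in\scrb}Q(\cp_+).
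\]
\end{enumerate}
\end{theorem}

The proof in \cite{bcr} repeats Tillmann's argument in the larger category. One
takes the space of cobordisms from a variable object $x$ to a single circle and
stabilizes both the genus and the number of windows. Harer stability for
surfaces with infinitely many punctures shows that the homology of the result is
independent of $x$, and the generalized group completion theorem gives part~2.
Part~3 is then deduced by means of the plus construction and a splitting theorem
of B\"odigheimer and Tillmann \cite{bt}. Hanbury \cite{hanbury} follows the same
plan for strings in a background space.

Our idea is to let the target vary too, over the whole category $\s$. The
cobordisms out of $x$ then form a category in which everything can be cut away
except a collar of the incoming and free boundary. Its realization is therefore
a space of windows, whatever $x$ is, and nothing has to be stabilized. The only
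fact about mapping class groups that this requires is that freeing a boundary
circle kills exactly its Dehn twist. It follows formally that the spectrum of
$\soc_\scrb$ is a mapping cone, and filling in the windows splits the cone. This
gives part~3 directly, with its infinite loop structure. As in \cite{bcr}, we
quote the theorem for closed strings, which is the case $\scrb=\emptyset$.

The method has several precedents. The comma category that we use comes from
Quillen's proof of his Theorems~A and~B \cite{quillen}. Our cofiber sequence is
modeled on his fibration $S^{-1}S\to S^{-1}X\to\langle S,X\rangle$
\cite{grayson} and on Thomason's mapping cone \cite{thomason2}. The closest work
in spirit is Steimle's formal derivation \cite{steimle} of a fibration sequence
of Genauer \cite{genauer}. That sequence concerns the category of all cobordisms
with free boundary, whose homotopy type differs from that of $\soc_\scrb$.

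Section~1 recalls the category and proves part~1. Section~2 contains the new
argument and proves part~3. In Section~3 we deduce part~2 by the method of
B\"odigheimer and Tillmann.

\section{The category $\soc$ and its monoidal structure}

We fix $\scrb$ and write $\soc$ for $\soc_\scrb$. The following two definitions
restate those of \cite{bcr}. Like Hanbury \cite{hanbury}, we read the boundary
permutation of an object as a system of arcs that close it up.

\begin{definition}
An \emph{object} $x$ consists of a finite sequence of oriented circles and
intervals, called \emph{strings}, with disjoint union $C_x$; a labeling
$\partial C_x\to\scrb$; and a permutation $\sigma$ of the intervals. Let $A_x$
be a disjoint union of arcs, one joining the end of each interval $I$ to the
beginning of $\sigma(I)$. The two ends of each arc must have the same label. We
call $x$ \emph{closed} if it has no intervals.
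\end{definition}

The condition on labels says that $\sigma$ is an open boundary permutation in
the sense of \cite{bcr}: it is induced by a labeled cobordism from $C_x$ to a
circle.

\begin{definition}\label{cobordism}
A \emph{cobordism} $\Sigma\colon x\to y$ is a compact oriented surface whose
boundary is the union of $-C_x\sqcup C_y$ and a $1$-manifold $\free\Sigma$,
meeting along their common boundary. Each component of $\free\Sigma$ has a label
in $\scrb$, which agrees with those of its endpoints. We require that
\begin{enumerate}
\item[(i)] every component of $\Sigma$ meets $C_y$;
\item[(ii)] the arcs of the $1$-manifold $\free\Sigma\cup A_y$ pair off the
points of $\partial C_x$ in the same way as the arcs of $A_x$.
\end{enumerate}
A \emph{mapping class} $\Sigma\Rightarrow\Sigma'$ is an isotopy class of
homeomorphisms that preserve orientations and labels and are the identity on
$C_x$ and $C_y$.
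\end{definition}

Condition (ii) says that $\Sigma$ pulls the permutation of $y$ back to that of
$x$. Homeomorphisms and diffeomorphisms of surfaces give the same mapping
classes, and we use the former to avoid corners.

These objects, cobordisms and mapping classes, with the operations of gluing and
disjoint union, constitute $\soc$. The closed objects and the cobordisms between
them without windows constitute $\s$. To make the operations strictly
associative one has to choose representatives for the cobordisms. Different
choices give equivalent symmetric monoidal $2$-categories, and hence the same
realization. The choice in \cite{bcr} is surfaces in $\br^3$ modulo two kinds of
moves. We use triangulated surfaces, and the familiar fact that a rooted map has
no automorphisms.

\begin{theorem}\label{strict}
Representatives can be chosen so that $\soc$ is a strict symmetric monoidal
$2$-category.
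\end{theorem}

\begin{proof}
Consider cobordisms that are triangulated so that each string is a single edge.
Two sides or vertices of one triangle may be identified. Every cobordism has
such a triangulation, since the subdivision of the boundary can be corrected
inside a collar. We also allow \emph{thin} components. Such a component is one
string, regarded as both incoming and outgoing, and it stands for the product
cobordism on that string.

Let the $1$-morphisms be the combinatorial isomorphism classes of these
triangulated cobordisms, relative to the strings and labels. An automorphism
fixes the outgoing edges. Passing from triangle to adjacent triangle, we see
from (i) that it is the identity. So a $1$-morphism determines its surface up to
a unique isomorphism, and we may take the mapping classes between these surfaces
as $2$-morphisms.

On isomorphism classes, gluing and disjoint union are strictly associative and
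unital and satisfy the interchange law. The entirely thin morphisms supply the
identities and a strictly natural symmetry. The same operations apply to mapping
classes. When a thin component is glued on, we absorb its product cobordism into
a collar, which can be done uniquely up to isotopy. The axioms for $2$-morphisms
hold because the two sides of each are assembled from the same homeomorphisms of
the same pieces.
\end{proof}

For an object $x$, parametrize the circles of $C_x\cup A_x$ to obtain a closed
object $\hat x$. Let
\[
z_x\colon x\longrightarrow\hat x
\]
be the cobordism $(C_x\cup A_x)\times[0,1]$ with free boundary
$A_x\times\{0\}$. For a single interval this is the ``zipper'' of \cite{lp}.
Since a union of discs is a morphism $\emptyset\to\hat x$, the space $|\soc|$ is
connected. Segal's theorem \cite{segal} now gives part~1 of Theorem~\ref{main}.

\begin{corollary}
The realization $|\soc|$ is an infinite loop space.
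\end{corollary}

\section{The homotopy type of the category $\soc$}

Write $K(\mathscr C)$ for the connective spectrum that Segal's construction
associates to the realization of a symmetric monoidal category $\mathscr C$. In
this section we prove the following.

\begin{theorem}\label{split}
There is an equivalence of spectra
\[
K(\soc)\simeq K(\s)\vee\bigvee_{b\in\scrb}S^1\wedge\Sigma^\infty\cp_+ .
\]
\end{theorem}

The first summand is known.

\begin{theorem}[\cite{tillmann,mt,mw}]\label{closed}
There is an equivalence of infinite loop spaces
$\Omega|\s|\simeq\Omega^\infty\cp_{-1}$, where the structure on the left comes
from disjoint union.
\end{theorem}

A proof of Theorem~\ref{closed} that does not use homological stability is given
by the Main Theorem and Theorem~6.1 of \cite{gmtw}, together with \cite{nguyen}
for the infinite loop structures. Since $|\soc|$ and $|\s|$ are connected,
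applying $\Omega\,\Omega^\infty$ to Theorem~\ref{split} and using
Theorem~\ref{closed} gives part~3 of Theorem~\ref{main}.

All our $2$-morphisms are invertible. We may therefore regard $2$-categories as
$\infty$-categories \cite{lurie}, so that diagrams commute up to specified
mapping classes. This does not change realizations. We need three standard
facts.

\begin{enumerate}
\item[(A)] A functor that has an adjoint induces an equivalence of realizations.
A functor $j\colon\mathscr A\to\mathscr D$ has a right adjoint if every object
$d$ receives a morphism $j(a)\to d$ that induces equivalences
$\mathscr A(a',a)\to\mathscr D(ja',d)$ for all $a'$. See \cite[\S1]{quillen} and
\cite[\S5.2]{lurie}.
\item[(B)] If $\mathscr E\to\mathscr D$ is a cartesian fibration with fibers
$\mathscr E_d$, then
$|\mathscr E|\simeq\hocolim_{d\in\mathscr D^{\mathrm{op}}}|\mathscr E_d|$. This
is natural for functors over $\mathscr D$ that preserve cartesian morphisms. See
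\cite{thomason1} and \cite[\S3.3.4]{lurie}.
\item[(C)] Segal's functor $K$ from $E_\infty$-spaces to connective spectra is
left adjoint to $\Omega^\infty$ \cite{segal,ggn}. It therefore takes the free
$E_\infty$-space $\coprod_kES_k\times_{S_k}Y^k$ to $\Sigma^\infty Y_+$. It also
takes the pushout of $X\leftarrow P\to *$, which is the bar construction
$B(X,P,*)$, to the cofiber of $K(P)\to K(X)$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{split}]
Let $\ct$ be the comma category of the inclusion $\s\to\soc$. Its objects are
the cobordisms $\Sigma\colon x\to c$ with $c$ closed. A morphism to
$\Sigma'\colon x'\to c'$ consists of morphisms $V\colon x\to x'$ in $\soc$ and
$U\colon c\to c'$ in $\s$, with a mapping class
$U\circ\Sigma\Rightarrow\Sigma'\circ V$. Source and target are symmetric
monoidal functors
\[
\soc\xleftarrow{\ s\ }\ct\xrightarrow{\ t\ }\s .
\]
A morphism from $\Sigma$ to $\mathrm{id}_{c'}$ is determined by $U$ up to a
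contractible choice. So $t$ is left adjoint to $c\mapsto\mathrm{id}_c$, and by
(A)
\begin{equation}\label{target}
t\colon K(\ct)\xrightarrow{\ \simeq\ }K(\s).
\end{equation}

As for any comma category, $s$ is a cartesian fibration, with transport given by
precomposition. The fiber $\ct_x$ has as objects the cobordisms from $x$ to
closed objects. The groupoid $\ct_x(\Sigma,\Sigma')$ consists of the pairs
$(U,\phi)$ with $U$ in $\s$ and $\phi\colon U\circ\Sigma\Rightarrow\Sigma'$. Its
isomorphisms are the mapping classes $U\Rightarrow U'$ compatible with $\phi$
and $\phi'$. We now determine these fibers.

For $b\in\scrb$, let $a_b$ be an annulus, viewed as a cobordism from $\emptyset$
to a circle with one window labeled $b$. For a word $v=b_1\cdots b_k$ with
$k\ge0$, put $a_v=a_{b_1}\sqcup\dots\sqcup a_{b_k}$. The \emph{category of
windows} $\cw$ is the full symmetric monoidal subcategory of $\ct_\emptyset$ on
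the objects $a_v$.

\begin{lemma}\label{factor}
Let $\Sigma\colon x\to c$ be an object of $\ct_x$ and $v$ a word of length $k$.
The groupoid $\ct_x(z_x\sqcup a_v,\Sigma)$ has one isomorphism class for each
label-preserving bijection from the windows of $a_v$ to those of $\Sigma$. The
automorphism group of $(U,\phi)$ is the free abelian group on the Dehn twists
about the last $k$ incoming circles of $U$.
\end{lemma}

\begin{proof}
Up to collars, $U\circ(z_x\sqcup a_v)$ is the surface $U$ with the arcs $A_x$
and the last $k$ incoming circles declared free. Since $U$ has no windows of its
own, $\phi$ determines a bijection as stated.

Every bijection occurs. Indeed $c$ is closed, so by
Definition~\ref{cobordism}(ii) the free arcs of $\Sigma$ form a copy of $A_x$.
Parametrizing these arcs, and the windows in the prescribed order, turns
$\Sigma$ into a morphism $U$ of $\s$. If $(U,\phi)$ and $(U',\phi')$ give the
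same bijection, then $\phi'^{-1}\phi$ carries each of the arcs and circles to
its counterpart, preserving orientation. It can be isotoped to respect their
parametrizations, and it is then an isomorphism between the two pairs.

An automorphism of $(U,\phi)$ is a mapping class of $U$ that becomes trivial
when the arcs and circles are freed. Freeing an arc changes nothing, because the
homeomorphisms of an interval that fix its ends form a contractible group.
Freeing a circle has the same effect as capping it with a punctured disc, which
divides the mapping class group by the central Dehn twist about that circle
\cite[Proposition~3.19]{fm}. By Definition~\ref{cobordism}(i) the circle can be
joined by an arc to an outgoing circle, which is never freed. The action on this
arc shows that the twist has infinite order. Freeing the $k$ circles one at a
time proves the last assertion.
\end{proof}

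\begin{lemma}\label{fiber}
For every object $x$, the functor $z_x\sqcup-\colon\cw\to\ct_x$ induces an
equivalence of realizations. Moreover, $|\cw|$ is the free $E_\infty$-space on
$\scrb\times\cp$.
\end{lemma}

\begin{proof}
Given $\Sigma$ in $\ct_x$, let $u$ list the labels of its windows. By
Lemma~\ref{factor} there is a morphism $z_x\sqcup a_u\to\Sigma$. For each word
$v$ it induces a functor
\[
\cw(a_v,a_u)\longrightarrow\ct_x(z_x\sqcup a_v,\Sigma).
\]
Lemma~\ref{factor} describes both sides, the left one being the case
$x=\emptyset$. The functor matches bijections with bijections and Dehn twists
with Dehn twists, so it is an equivalence. The first assertion follows from (A).

The same description shows that every morphism of $\cw$ is invertible. The
component of $|\cw|$ having $m_b$ windows with label $b$, and $k$ in all, has
$\pi_1=\prod_bS_{m_b}$, $\pi_2=\bz^k$, and no higher homotopy groups. In
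particular the single annuli span $\scrb\times K(\bz,2)=\scrb\times\cp$. This
inclusion extends to an $E_\infty$-map
\[
\coprod_kES_k\times_{S_k}(\scrb\times\cp)^k\longrightarrow|\cw|.
\]
The symmetry permutes the windows, and each annulus contributes its own twist.
So this map is bijective on components and on all homotopy groups.
\end{proof}

\begin{lemma}\label{cofiber}
The sequence $K(\cw)\to K(\ct)\xrightarrow{s}K(\soc)$ is a cofiber sequence.
\end{lemma}

\begin{proof}
The category $\cw$ lies in the fiber of $s$ over the unit $\emptyset$. By (C) it
suffices to show that the resulting map $B(|\ct|,|\cw|,*)\to|\soc|$ is an
equivalence. The action of $\cw$ on $\ct$ by disjoint union preserves the fibers
of $s$ and commutes with precomposition. Apply (B) to each term
$\ct\times\cw^q$ of the bar construction and interchange homotopy colimits. This
identifies our map with
\[
\hocolim_x B(|\ct_x|,|\cw|,*)\longrightarrow\hocolim_x *=|\soc|.
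\]
The equivalence $|\cw|\to|\ct_x|$ of Lemma~\ref{fiber} is a map of right
$|\cw|$-modules. Hence $B(|\ct_x|,|\cw|,*)\simeq B(|\cw|,|\cw|,*)$ is
contractible for every $x$.
\end{proof}

It remains to split this sequence. A cobordism between closed objects becomes a
morphism of $\s$ when its windows are coned off. This operation applies to
triangulations and to mapping classes, commutes with gluing and disjoint union,
and is the identity on $\s$. It therefore factors the restriction of $t$ to
$\cw$ through symmetric monoidal functors
\[
\cw\longrightarrow\emptyset/\s\longrightarrow\s ,
\]
where $\emptyset/\s$ is the category of objects of $\s$ under $\emptyset$. This
category has an initial object, so its spectrum is trivial. By \eqref{target},
the map $K(\cw)\to K(\ct)$ is null, and Lemma~\ref{cofiber} gives
\[
K(\soc)\simeq K(\s)\vee\bigl(S^1\wedge K(\cw)\bigr).
\]
Finally, $K(\cw)\simeq\bigvee_b\Sigma^\infty\cp_+$ by Lemma~\ref{fiber} and (C).
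\end{proof}

\section{Passing to mapping class groups}

The category plays no further role. Composing the map of the next theorem with
the equivalence in part~3 of Theorem~\ref{main} gives part~2.

\begin{theorem}\label{homology}
For every $n\ge1$ there is a homology equivalence
\[
\bz\times\bz^{|\scrb|}\times B\Gamma^\scrb_{\infty,n}\longrightarrow
\Omega^\infty\cp_{-1}\times\prod_{b\in\scrb}Q(\cp_+).
\]
\end{theorem}

We use the following classical results, in which $n\ge1$.
\begin{enumerate}
\item The groups $\diff(F_{g,n},\bm,\partial)$ have contractible components.
(This is \cite{es} for $\bm=\emptyset$. The general case follows because the
configuration spaces of $F_{g,n}$ are aspherical.)
\item Capping a boundary circle with a disc induces an isomorphism
$H_i(B\Gamma_{g,n+1})\to H_i(B\Gamma_{g,n})$ for $g\ge3i$ \cite{harer,wahl}.
\item There is a homology equivalence
$\bz\times B\Gamma_{\infty,n}\to\Omega^\infty\cp_{-1}$ \cite{mw}.
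\item There is a homology equivalence
$\bz\times\varinjlim_mB(S_m\wr S^1)\to Q(\cp_+)$ \cite{bp,segal}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{homology}]
The argument is that of \cite{bt}, with labels added. Let $k=|\bm|$ and
$G_\bm=\prod_bS_{m_b}\wr GL_2^+(\br)$, and frame the tangent spaces at the marked
points. Forgetting these points, and differentiating at them, define a
homomorphism
\[
\diff(F_{g,n},\bm,\partial)\longrightarrow\diff(F_{g,n},\partial)\times G_\bm .
\]
Its second component is a surjective fibration. By the uniqueness of tubular
neighborhoods, the kernel of that component is equivalent to the subgroup fixing
a small disc around each marked point, and so to $\diff(F_{g,n+k},\partial)$.
Using (1) we obtain a map of homotopy fibrations
\[
\begin{CD}
B\Gamma_{g,n+k} @>>> B\Gamma^{\bm}_{g,n} @>>> BG_\bm\\
@VVV @VVV @|\\
B\Gamma_{g,n} @>>> B\Gamma_{g,n}\times BG_\bm @>>> BG_\bm .
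\end{CD}
\]
The left vertical map caps off $k$ boundary circles. By (2) and the Serre
spectral sequence, the middle map is a homology isomorphism in degrees at most
$g/3-1$, for every $\bm$.

The homomorphism above commutes with gluing on a two-holed torus that carries
one marked point with each label. Since $GL_2^+(\br)\simeq S^1$, passing to the
colimit gives a homology equivalence
\[
B\Gamma^\scrb_{\infty,n}\longrightarrow
B\Gamma_{\infty,n}\times\prod_{b\in\scrb}\varinjlim_mB(S_m\wr S^1).
\]
Multiply by $\bz\times\bz^{|\scrb|}$, and apply (3) to the first factor and (4)
to each of the others. By the K\"unneth theorem the composite is a homology
equivalence.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\end{document}
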